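\documentclass{amsart}

\usepackage{amssymb}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\Nat}{\mathbb{Z}_{\geq 0}}
\newcommand{\Trees}{\mathcal{T}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Tub}{\operatorname{Tub}}
\newcommand{\mel}{\operatorname{mel}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\rt}{\operatorname{rt}}
\newcommand{\odv}{\operatorname{\mathbf{od}}}
\newcommand{\rankv}{\operatorname{\mathbf{rk}}}

\title[Tubing solutions from the product rule]{Tubing solutions to
Dyson--Schwinger equations from the product rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the Olson-Harris--Yeats tubing expansion for
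systems of Dyson--Schwinger equations with multiple insertion places, by showing
that the tubings of a rooted tree index the terms of the product rule applied to
its branches.
\end{abstract}

\maketitle

\section{Introduction}

We give a new proof of the main theorem of Olson-Harris and Yeats \cite{OHY},
which solves every single scale system of Dyson--Schwinger equations, with any
number of distinguished insertion places, as a sum over binary tubings of
decorated rooted trees. The proof needs no Hopf algebra theory, only Taylor's
formula, the product rule, the multinomial series and an induction on trees. It
covers the theorem in its full generality and takes no result from the literature
as input.

A reader who already knows \cite{OHY} can look at the words defined in
Section~\ref{sec:tubings} and then go straight to Section~\ref{sec:expansion}.

\medskip

Dyson--Schwinger equations are recursive equations for the Green functions of a
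quantum field theory. In the single scale case a Green function is a series
$G(x,L)$ in a coupling $x$ and the logarithm $L$ of an energy scale. A typical
equation with two insertion places is
\[
  G(x,L)=1+x\int_0^L A\Bigl(\frac{\partial}{\partial L_1},
  \frac{\partial}{\partial L_2}\Bigr)\,
  G(x,L_1)^{\mu_1}G(x,L_2)^{\mu_2}\Big|_{L_1=L_2=u}\,du,
\]
where the power series $A$ is essentially the Mellin transform of a primitive
Feynman diagram. The problem is to express $G$ combinatorially in terms of the
coefficients of $A$.

For one insertion place, the first solutions of this kind were the chord diagram
expansions of Marie and Yeats \cite{MY} and Hihn and Yeats \cite{HY}. Balduf,
Cantwell, Ebrahimi-Fard, Nabergall, Olson-Harris and Yeats \cite{tubings}
extended them using tubings. The case of several insertion places was settled in
\cite{OHY}; see also the thesis \cite{OH}. The general system appears below as
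\eqref{eq:dse} and its solution as Theorem~\ref{thm:dse}.

The solution has two steps. The routine step writes $G$ as a sum over trees $t$
of recursively defined polynomials $\phi(t)$, and the substantial step finds a
closed formula for $\phi(t)$. In \cite{OHY}, following \cite{tubings}, that
formula is verified inside an edge-decorated Connes--Kreimer Hopf algebra. One
induction identifies the proposed answer with the convolution exponential of an
infinitesimal character. A second evaluates this infinitesimal character on the
grafting operators, using convolution on tensor powers and the multinomial Pascal
recurrence. A calculation with the coaction then recovers the recursion defining
$\phi$. This is the simplest earlier proof that we know of.

Here we compute $\phi(t)$ directly. If the tubes containing the root are erased,
a tubing of $t$ becomes a shuffle of sequences of tubed pieces, one sequence for
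each branch. These are the same shuffles that appear when a product with one
factor for each branch is differentiated repeatedly. To see the match we keep the
derivatives in order, indexing them by words in place of exponent vectors. As a
by-product we get a slightly more general formula, in which the coefficients may
depend on the words.

\medskip

Section~\ref{sec:background} contains the definitions. In
Section~\ref{sec:words} we expand a 1-cocycle by Taylor's formula, and in
Section~\ref{sec:layerings} we take tubings apart at the root.
Section~\ref{sec:solutions} combines the two to solve the equations, and
Section~\ref{sec:conclusion} has some closing comments.

\section{Background}\label{sec:background}

\subsection{Decorated rooted trees}

Fix a field $\KK$ of characteristic $0$, a finite set $I$ indexing the equations,
and a set $P=\bigsqcup_{i\in I}P_i$. Each $p\in P$ has a positive integer
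\emph{weight} $w_p$, with finitely many $p$ of any given weight, and a finite set
$E_p$ of \emph{insertion places}. Each $e\in E_p$ has an \emph{insertion exponent
vector} $\mu_e=(\mu_{e,i})_{i\in I}\in\KK^I$.

By a \emph{tree} we mean a finite nonempty rooted tree in which each vertex $v$
has a decoration $d(v)\in P$ and each edge from $v$ to a child has a decoration
in $E_{d(v)}$. We write $\rt t$ for the root, $d(t)=d(\rt t)$ and
$w(t)=\sum_{v\in t}w_{d(v)}$. The group of automorphisms preserving the root and
all decorations is $\Aut(t)$, and $\Trees_i$ is the set of isomorphism classes of
trees with $d(t)\in P_i$. A \emph{forest} is a finite, possibly empty, disjoint
union of trees.

The \emph{branches} of $t$ are the components of the forest $t\setminus\rt t$.
They are subsets of $t$, so isomorphic branches count as distinct. For a branch
$s$ we let $e(s)$ be the decoration of the edge joining it to $\rt t$.

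For $e\in E_{d(v)}$, the $i$th entry of the \emph{outdegree vector}
$\odv(v,e)\in\Nat^I$ counts the children of $v$ that have decoration in $P_i$ and
are attached by an edge decorated $e$. Put
\[
  c(t)=\frac{1}{|\Aut(t)|}\prod_{v\in t}\ \prod_{e\in E_{d(v)}}
  \mu_e^{\underline{\odv(v,e)}},
\]
where $z^{\underline n}=z(z-1)\cdots(z-n+1)$ and falling powers of vectors are
products over the coordinates.

\subsection{1-cocycles and Dyson--Schwinger equations}

Let $E$ be a finite set and let $\mathbf L=(L_e)_{e\in E}$ be indeterminates.
Write $\partial_e=\partial/\partial L_e$ and $\partial=(\partial_e)_{e\in E}$. A
linear map $\Lambda\colon\KK[\mathbf L]\to\KK[L]$ is a \emph{1-cocycle} if
\begin{equation}\label{eq:cocycle}
  (\Lambda F)(y+L)=(\Lambda F)(y)+(\Lambda F_y)(L)
\end{equation}
for all $F\in\KK[\mathbf L]$. Here $F_y$ is $F$ with each $L_e$ replaced by
$y+L_e$, and $\Lambda$ treats the indeterminate $y$ as a scalar. This is the
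condition $\Delta\Lambda=\Lambda\otimes1+(\mathrm{id}\otimes\Lambda)\delta$ of
\cite{OHY}, with $y$ and $L$ standing for the two tensor factors.

For each $p\in P$ fix a 1-cocycle $\Lambda_p\colon\KK[L_e:e\in E_p]\to\KK[L]$.
The \emph{Dyson--Schwinger system} for series $G_i(x,L)\in\KK[L][[x]]$ is
\begin{equation}\label{eq:dse}
  G_i(x,L)=1+\sum_{p\in P_i}x^{w_p}\Lambda_p\Biggl(\,\prod_{e\in E_p}
  \prod_{j\in I}G_j(x,L_e)^{\mu_{e,j}}\Biggr)\qquad(i\in I).
\end{equation}
Powers are defined by the binomial series, and $\Lambda_p$ acts on each
coefficient of $x$.

The same cocycles attach a polynomial $\phi(t)\in\KK[L]$ to each tree, by the
recursion
\begin{equation}\label{eq:phi}
  \phi(t)=\Lambda_{d(t)}F_t,\qquad
  F_t=\prod_{s\text{ branch of }t}\phi(s)\bigl(L_{e(s)}\bigr).
\end{equation}
In \cite{OHY} this map is obtained from a universal property, but
\eqref{eq:phi} is all we need to know about it.

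\subsection{Tubings}\label{sec:tubings}

A \emph{tube} of a forest is a nonempty connected set of vertices. It is itself a
tree, rooted at the vertex that is an ancestor of all the others. \emph{Binary
tubings}, or just \emph{tubings}, are sets of tubes defined recursively as in
\cite{tubings}. A one-vertex tree $t$ has the single tubing $\{t\}$. For a larger
tree, a tubing is obtained by deleting an edge, taking a tubing of each of the
two components, and adding the tube $t$. We write $\Tub(t)$ for the set of
tubings of $t$.

\begin{remark}
These are the maximal tubings in the sense of Galashin \cite{Gal} used in
\cite{OHY}, which for a tree are the maximal families of pairwise nested or
disjoint tubes. Such a family contains $t$ and all singletons, and each
non-singleton member is partitioned by the maximal members properly inside it.
There are exactly two of these, since otherwise the union of two adjacent ones
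could be added. Conversely, a binary tubing has $2|t|-1$ tubes, which is the
largest possible size of such a family.
\end{remark}

Each non-singleton tube of a tubing $\tau$ is thus split into two: an
\emph{upper tube} $X$, which contains its root, and a \emph{lower tube} $S$. The
\emph{type} of $X$ is the decoration of the first edge on the path from $\rt X$
to $\rt S$.

The upper tubes rooted at a vertex $v$ are nested. Reading their types from the
innermost to the outermost gives a word $\omega(\tau,v)$ in the alphabet
$E_{d(v)}$. (Words are also read from nested upper tubes in \cite{BDY}, where the
letters are auxiliary labels.) We abbreviate $\omega(\tau)=\omega(\tau,\rt t)$.
If $b(\tau)$ is the number of tubes containing $\rt t$, then $\omega(\tau)$ has
length $b(\tau)-1$. For $1\le k\le b(\tau)$, let $\omega^k(\tau)$ be
$\omega(\tau)$ with its last $k-1$ letters removed.

The \emph{content} of a word is the vector counting the occurrences of each
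letter. The statistics in \cite{OHY} are contents: the \emph{rank vector}
$\rankv(\tau,v)$ is the content of $\omega(\tau,v)$, and the
\emph{$\beta$-vector} $\beta^k(\tau)$ is the content of $\omega^k(\tau)$.

\section{The tubing expansion}\label{sec:expansion}

\subsection{1-cocycles and words}\label{sec:words}

For a word $\omega=e_1\cdots e_m$ write $L_\omega=L_{e_1}\cdots L_{e_m}$ and
$\partial_\omega=\partial_{e_1}\cdots\partial_{e_m}$. The first assertion of the
following lemma is part of \cite[Theorem 3.1]{OHY} and, in one variable, is due
to Panzer \cite{Pan}.

\begin{lemma}\label{lem:taylor}
For every 1-cocycle $\Lambda\colon\KK[\mathbf L]\to\KK[L]$ there is a unique
series $A\in\KK[[\mathbf L]]$ such that
\begin{equation}\label{eq:integral}
  \Lambda F=\int_0^L\bigl(A(\partial)F\bigr)(u,\dots,u)\,du
\end{equation}
for all $F$. If $a_\omega\in\KK$ are any scalars, indexed by the words in $E$,
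such that $A=\sum_\omega a_\omega L_\omega$, then
\begin{equation}\label{eq:taylor}
  \Lambda F=\sum_{m\ge0}\ \sum_{\omega=e_1\cdots e_m}(\partial_\omega F)(0)
  \sum_{k=1}^{m+1}a_{e_1\cdots e_{m+1-k}}\frac{L^k}{k!}.
\end{equation}
\end{lemma}

\begin{proof}
Like any linear form on $\KK[\mathbf L]$, the form $F\mapsto(\Lambda F)'(0)$
equals $F\mapsto(A(\partial)F)(0)$ for exactly one series $A$, as one sees by
evaluating on monomials. Setting $y=L=0$ in \eqref{eq:cocycle} gives
$(\Lambda F)(0)=0$, and differentiating \eqref{eq:cocycle} at $L=0$ gives
\[
  (\Lambda F)'(y)=\bigl(A(\partial)F_y\bigr)(0)
  =\bigl(A(\partial)F\bigr)(y,\dots,y).
\]
This proves \eqref{eq:integral}. By the chain rule, for $k\ge1$,
\[
  (\Lambda F)^{(k)}(0)
  =\Bigl(A(\partial)\Bigl(\sum_{e\in E}\partial_e\Bigr)^{k-1}F\Bigr)(0)
  =\sum_{m\ge k-1}\ \sum_{\omega=e_1\cdots e_m}
  a_{e_1\cdots e_{m+1-k}}(\partial_\omega F)(0).
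\]
Taylor's formula now gives \eqref{eq:taylor}.
\end{proof}

Let $A_p$ be the series belonging to $\Lambda_p$. From now on fix scalars
$a_{p,\omega}$, indexed by the words $\omega$ in $E_p$, with
\begin{equation}\label{eq:lift}
  A_p=\sum_\omega a_{p,\omega}L_\omega .
\end{equation}
The \emph{Mellin monomial} and the \emph{value} of a tubing $\tau$ of $t$ are
\[
  \mel(\tau)=\prod_{v\in t\setminus\rt t}a_{d(v),\omega(\tau,v)},\qquad
  \val(\tau)=\prod_{v\in t}a_{d(v),\omega(\tau,v)}.
\]

\begin{remark}\label{rem:symmetric}
The convention of \cite{OHY} is to write
$A_p=\sum_\alpha\binom{|\alpha|}{\alpha}a_{p,\alpha}\mathbf L^\alpha$, the sum
being over $\alpha\in\Nat^{E_p}$. There are $\binom{|\alpha|}{\alpha}$ words of
content $\alpha$, so \eqref{eq:lift} holds if we put $a_{p,\omega}=a_{p,\alpha}$
for all such words. With this \emph{symmetric choice},
\[
  \mel(\tau)=\prod_{v\ne\rt t}a_{d(v),\rankv(\tau,v)}
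  \qquad\text{and}\qquad
  a_{d(t),\omega^k(\tau)}=a_{d(t),\beta^k(\tau)},
\]
and Theorems~\ref{thm:tree} and~\ref{thm:dse} below become exactly Theorems 3.13
and 3.17 of \cite{OHY}.
\end{remark}

\subsection{Layerings}\label{sec:layerings}

A \emph{layering} of length $k\ge0$ of a forest is a sequence
$(\tau_1,\dots,\tau_k)$ of tubings of tubes $S_1,\dots,S_k$, called the
\emph{layers}, such that
\begin{itemize}
\item the layers partition the forest, and
\item no vertex is in an earlier layer than its parent.
\end{itemize}
Its \emph{value} is $\val(\tau_1)\cdots\val(\tau_k)$. If the forest is
$t\setminus\rt t$, then each $S_j$ lies in a single branch $s_j$ of $t$, and we
call $e(s_1)\cdots e(s_k)$ the \emph{word} of the layering.

A tubing of $t$ gives a layering of $t\setminus\rt t$ if we erase all of the
tubes containing the root, and a layering of $t$ if we erase only the outer ones.

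\begin{lemma}\label{lem:layers}
Let $t$ be a tree with root $r$.
\begin{enumerate}
\item[(i)] The tubings of $t$ are in bijection with the layerings of
$t\setminus r$. The layering corresponding to $\tau$ has word $\omega(\tau)$ and
value $\mel(\tau)$.
\item[(ii)] For $k\ge1$, the tubings of $t$ with $b(\tau)\ge k$ are in bijection
with the layerings of $t$ of length $k$. The layering corresponding to $\tau$ has
value $a_{d(t),\omega^k(\tau)}\mel(\tau)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By the recursive definition, a tubing $\tau$ consists of a chain of tubes
$\{r\}=X_0\subset\dots\subset X_m=t$ whose differences
$S_j=X_j\setminus X_{j-1}$ are also tubes, together with an arbitrary tubing
$\tau_j$ of each $S_j$. A set containing $r$ is a tube exactly when it is closed
under taking parents, so these data are the same as a layering
$(\tau_1,\dots,\tau_m)$ of $t\setminus r$. We write
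$\tau=[r;\tau_1,\dots,\tau_m]$.

The upper tubes rooted at $r$ are $X_0,\dots,X_{m-1}$, and the type of $X_{j-1}$
is $e(s_j)$, where $s_j$ is the branch containing $S_j$. So the word of the
layering is $\omega(\tau)$. For $v\in S_j$ we have
$\omega(\tau,v)=\omega(\tau_j,v)$, so its value is $\mel(\tau)$.

(ii) Given $\tau=[r;\tau_1,\dots,\tau_m]$ with $b(\tau)=m+1\ge k$, put $j=m+1-k$
and send $\tau$ to
\[
  \bigl([r;\tau_1,\dots,\tau_j],\ \tau_{j+1},\dots,\tau_m\bigr).
\]
This is a layering of $t$ of length $k$. The first layer of any layering of $t$
contains $r$, so its tubing can be unpacked uniquely by (i), and this inverts the
map. By (i) again, the first entry has root word $\omega^k(\tau)$, and the value
of the layering is
$a_{d(t),\omega^k(\tau)}\val(\tau_1)\cdots\val(\tau_m)
=a_{d(t),\omega^k(\tau)}\mel(\tau)$.
\end{proof}

\begin{remark}
The decomposition in (i), without decorations, is used by Defant and Sack in
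their study of maximal nestings \cite[Section 3]{DS}. Part (ii) is a bijective
form of the formula for convolution powers in \cite[Lemma 4.3]{tubings} and
\cite[Lemma 3.14]{OHY}. Shuffles, which we use next, also occur in the chord
diagram argument of \cite{MY}, where the objects shuffled are leaf labels of
binary trees.
\end{remark}

\subsection{Tubing solutions to Dyson--Schwinger equations}
\label{sec:solutions}

We can now evaluate $\phi$. The weights and insertion exponents play no part in
this step, so $P$ may be any set.

\begin{theorem}\label{thm:tree}
For every tree $t$,
\begin{equation}\label{eq:tree}
  \phi(t)=\sum_{\tau\in\Tub(t)}\mel(\tau)
  \sum_{k=1}^{b(\tau)}a_{d(t),\omega^k(\tau)}\frac{L^k}{k!}.
\end{equation}
\end{theorem}

\begin{proof}
By induction on the number of vertices, we may assume \eqref{eq:tree} for each
branch $s$ of $t$, if there are any. By Lemma~\ref{lem:layers}(ii) this says that
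$\phi(s)^{(k)}(0)$ is the total value of the layerings of $s$ of length $k$. (For
$k=0$ both are zero.)

Fix a word $\omega=e_1\cdots e_m$ in $E_{d(t)}$ and apply $\partial_\omega$ to
the product $F_t$ in \eqref{eq:phi}. Each $\partial_{e_j}$ acts on the factor of
some branch $s_j$ with $e(s_j)=e_j$, so the product rule gives
\[
  (\partial_\omega F_t)(0)=
  \sum_{\substack{(s_1,\dots,s_m)\\ e(s_j)=e_j}}\
  \prod_{s\text{ branch of }t}\phi(s)^{(k_s)}(0),
  \qquad k_s=\#\{j:s_j=s\}.
\]
The right side is the total value of the layerings of $t\setminus\rt t$ with word
$\omega$. Indeed, to give such a layering is to choose the branch $s_j$
containing the $j$th layer for each $j$, and then a layering of length $k_s$ of
each branch $s$; the condition on parents never relates two different branches.
Hence, by Lemma~\ref{lem:layers}(i),
\begin{equation}\label{eq:key}
  (\partial_\omega F_t)(0)=
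  \sum_{\substack{\tau\in\Tub(t)\\ \omega(\tau)=\omega}}\mel(\tau).
\end{equation}
Substituting \eqref{eq:key} into \eqref{eq:taylor} for
$\phi(t)=\Lambda_{d(t)}F_t$ gives \eqref{eq:tree}.
\end{proof}

\begin{example}
Take one vertex decoration, which we suppress, and $E=\{1,2\}$. Write $a$ for the
coefficient of the empty word. Let $t$ have root $r$ with children $u$ and $v$,
attached by edges decorated $1$ and $2$ respectively, and let $v$ have one child
$z$, attached by an edge decorated $1$. Then
\[
  F_t=aL_1\cdot\Bigl(aa_1L_2+a^2\frac{L_2^2}{2}\Bigr).
\]
The five tubings of $t$ correspond to the following layerings of $t\setminus r$,
where $vz$ denotes the two-vertex tube with its only tubing.
\[
\begin{array}{c|ccccc}
  \text{layering}&(u,vz)&(vz,u)&(u,v,z)&(v,u,z)&(v,z,u)\\ \hline
  \text{word}&12&21&122&212&221\\
  \text{value}&a^2a_1&a^2a_1&a^3&a^3&a^3
\end{array}
\]
As \eqref{eq:key} asserts, these are exactly the words $\omega$ for which
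$(\partial_\omega F_t)(0)$ does not vanish identically, and the last row lists
those derivatives.
\end{example}

It remains to sum over trees. This is the standard expansion of a combinatorial
Dyson--Schwinger equation, which goes back to Bergbauer and Kreimer \cite{BK} and
appears in the present generality as \cite[Theorem 3.16]{OHY}. We include the
argument.

\begin{theorem}\label{thm:dse}
The system \eqref{eq:dse} has a unique solution, namely
\begin{multline*}
  G_i(x,L)=1+\sum_{t\in\Trees_i}
  \Biggl(\,\prod_{v\in t}\prod_{e\in E_{d(v)}}
  \mu_e^{\underline{\odv(v,e)}}\Biggr)\\
  \times\sum_{\tau\in\Tub(t)}\mel(\tau)\sum_{k=1}^{b(\tau)}
  a_{d(t),\omega^k(\tau)}\frac{x^{w(t)}L^k}{|\Aut(t)|\,k!}.
\end{multline*}
\end{theorem}

\begin{proof}
Since every $w_p$ is positive, \eqref{eq:dse} determines each coefficient of $x$
from the earlier ones, so there is at most one solution. By
Theorem~\ref{thm:tree} the proposed solution is
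\[
  G_i=1+\sum_{s\in\Trees_i}g_s,\qquad g_s=c(s)x^{w(s)}\phi(s).
\]
It is well defined because there are finitely many trees of each weight. For
$z\in\KK$ the multinomial series gives
\[
  G_j^{\,z}=\sum_{(n_s)}z^{\underline{\sum_s n_s}}
  \prod_{s\in\Trees_j}\frac{g_s^{\,n_s}}{n_s!},
\]
where the sum is over finitely supported families of nonnegative integers.

Fix $p$, and multiply these expansions over $e\in E_p$ and $j\in I$, taking
$z=\mu_{e,j}$ and $L=L_e$. The terms of the product are indexed by finitely
supported families $(n_{e,s})$. Such a family is the same as an isomorphism class
of trees $t$ with $d(t)=p$: attach $n_{e,s}$ copies of $s$ to the root by edges
decorated $e$. For this tree the $j$th entry of $\odv(\rt t,e)$ is
$\sum_{s\in\Trees_j}n_{e,s}$, and
\[
  |\Aut(t)|=\prod_{e,s}n_{e,s}!\,|\Aut(s)|^{n_{e,s}},
\]
so the corresponding term is $c(t)x^{w(t)-w_p}F_t$. Therefore
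\[
  x^{w_p}\prod_{e\in E_p}\prod_{j\in I}G_j(x,L_e)^{\mu_{e,j}}
  =\sum_{t:\,d(t)=p}c(t)x^{w(t)}F_t .
\]
Applying $\Lambda_p$ turns the right side into $\sum_{d(t)=p}g_t$ by
\eqref{eq:phi}, and summing over $p\in P_i$ gives \eqref{eq:dse}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The tubing expansion comes down to the identity \eqref{eq:key}: the tubings with
a given root word add up to the corresponding derivative of the product over the
branches. The rest is Taylor's formula and the usual sum over trees. The results
of \cite{OHY} on the renormalization group equation are separate from this
theorem, and we have neither used nor reproved them.

Since partial derivatives commute, \eqref{eq:key} shows that the sum of the
Mellin monomials of the tubings with a given root word depends only on the
content of that word. This accounts for the multinomial coefficients in
Remark~\ref{rem:symmetric}, but other choices in \eqref{eq:lift} work equally
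well. For instance, order each $E_p$ and put the whole coefficient
$[\mathbf L^\alpha]A_p$ on the one weakly increasing word of content $\alpha$.
Theorem~\ref{thm:dse} then gives the anomalous dimensions as
\[
  [L^1]\,G_i(x,L)=\sum_{t\in\Trees_i}c(t)x^{w(t)}\sum_\tau\prod_{v\in t}
  \bigl[\mathbf L^{\rankv(\tau,v)}\bigr]A_{d(v)},
\]
where $\tau$ runs only over the tubings of $t$ in which every word
$\omega(\tau,v)$ is weakly increasing. This form uses the coefficients of the
$A_p$ without normalization, and in general fewer tubings.

\end{document}
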